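\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Xb}{\overline X}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Irrational $\Q$-acyclic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gurjar, Pradeep and Shastri says that a smooth complex affine surface with the rational homology of a point is rational. We show that this fails in dimension three. Every smooth cubic threefold is birational to a smooth affine threefold whose reduced integral homology is a finite $2$-group. There are also such threefolds which are not stably rational, and others which are stably rational but not rational. For a very general cubic threefold, we prove that a smooth affine birational model which is acyclic modulo $p$ exists if and only if the prime $p$ is odd.
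\end{abstract}

\maketitle

\section{Introduction}

A smooth complex affine variety can have the homology of a point without being an affine space. One may still ask whether it has to be birational to an affine space.

\begin{defin}
Let $\Lambda$ be a commutative ring. A complex variety $X$ is \emph{$\Lambda$-acyclic} if $H_0(X,\Lambda)=\Lambda$ and $H_i(X,\Lambda)=0$ for all $i>0$.
\end{defin}

For surfaces the question goes back to van de Ven \cite{vdV}. Gurjar and Shastri proved that smooth $\Z$-acyclic surfaces are rational \cite{GS}. Gurjar, Pradeep and Shastri then showed that torsion in homology makes no difference: every smooth affine $\Q$-acyclic surface is rational \cite{PS,GPS,GP}.

In higher dimensions, the rationality problem for contractible varieties is known as the generalized van de Ven question; see the surveys \cite{Z,AO}. The standard examples of acyclic threefolds are rational. These include cylinders over acyclic surfaces, the Koras--Russell threefolds \cite{KR}, and the acyclic affine modifications of $\A^3$ \cite{KZ}. As far as we know, no irrational smooth $\Q$-acyclic threefold has been described.

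In this paper we settle the $\Q$-acyclic form of the question in dimension three, the lowest dimension in which it could fail. Our examples have $2$-torsion in homology, so we do not settle the question for contractible threefolds.

\subsection{Results}

Our main result is that three classical kinds of irrational threefolds all occur.

\begin{thm}\label{intro-main}
There are smooth affine $\Z[\frac12]$-acyclic threefolds $X$ which are not rational. More precisely, $X$ can be chosen to have any one of the following properties.
\begin{enumerate}
\item[(a)] $X$ is birational to a given smooth cubic threefold.
\item[(b)] $X$ is stably rational but not rational.
\item[(c)] The unramified Brauer group of $\C(X)$ contains $(\Z/2\Z)^r$, for a given $r\geq1$. In particular, $X$ is not stably rational.
\end{enumerate}
\end{thm}

We deduce this from a construction which applies to two large classes of conic bundles. There is no restriction on the size or on the singularities of the discriminant curve.

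\begin{thm}\label{intro-conic}
Let $W\subset\A^4_{s,t,x,y}$ be given by one of the equations
\begin{enumerate}
\item[(I)] $x^2-ty^2=f(s,t)$, where $f\in\C[s,t]$ is nonzero;
\item[(II)] $x^2-a(s)y^2=f(s,t)$, where $a\in\C[s]$ is nonzero and $f\in\C[s,t]$ has odd degree in $t$.
\end{enumerate}
Then $W$ is birational to a smooth affine $\Z[\frac12]$-acyclic threefold.
\end{thm}

The models are explicit. In case (II), for example, the model has the form
$$\{z^2=g(s,\,x^2-a(s)y^2)\}\big/\big((x,y,z)\sim(-x,-y,-z)\big).$$
The idea is as follows. The general fiber of $W\to\A^2$ is $\C^*$. Over the curve $f=0$ it breaks into two lines, and this is how the curve contributes to the homology of $W$. We pass to a model in which these fibers are replaced by copies of $\C^*$ of multiplicity two. Multiple fibers of this kind do not affect homology once $2$ is inverted, while the function field still depends on the curve.

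Our last result shows that $2$ has to be inverted in Theorem~\ref{intro-main}(a).

\begin{thm}\label{intro-two}
Let $V$ be a very general cubic threefold and let $p$ be a prime. Then $V$ is birational to a smooth affine $\F_p$-acyclic threefold if and only if $p\neq2$.
\end{thm}

The case $p=2$ rests on the theorem of Engel, de Gaay Fortman and Schreieder \cite{EFS} about curve classes on the intermediate Jacobian of $V$.

Section 2 describes two series of $\Q$-acyclic surfaces. In Section 3 we put them in families over the affine line and prove Theorem~\ref{intro-conic}. Section 4 contains the proof of Theorem~\ref{intro-main}, and Section 5 the proof of Theorem~\ref{intro-two}.

\section{Acyclic Surfaces}

We work over $\C$. From now on $\Lambda=\Z[\frac12]$. We will use the transfer isomorphism: if a finite $2$-group $G$ acts on an affine variety $Y$, freely or not, then
\begin{equation}\label{transfer}
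H_*(Y/G,\Lambda)\simeq H_*(Y,\Lambda)^G.
\end{equation}

\begin{defin}
A polynomial $g\in\C[t]$ is \emph{admissible} if $g(0)=1$ and $g$ has no multiple roots. The constant polynomial $1$ is admissible.
\end{defin}

The surfaces below are instances of the $\Q$-acyclic surfaces with a $\C^*$-fibration studied by Fujita \cite{F} and by Miyanishi and Sugie \cite{MS}. We present them as quotients, since this description works well in families.

\begin{prop}\label{surfI}
Let $g$ be admissible, and set
$$S=\{x^2-ty^2=1,\ z^2=g(t)\}\setminus\{t=0,\ xz=-1\}\subset\A^4_{t,x,y,z}.$$
Then $S$ is a smooth surface, the involution $\iota(t,x,y,z)=(t,-x,-y,-z)$ acts freely on $S$, and $S/\iota$ is $\Lambda$-acyclic.
\end{prop}

\begin{proof}
On the surface $x^2-ty^2=1$ the functions $x$ and $ty$ have no common zero, so this surface is smooth over $\A^1_t$. The curve $z^2=g(t)$ is smooth. Hence their fiber product over $\A^1_t$ is smooth, and so is its open subset $S$. The involution preserves $S$, and it is free because $(x,y)\neq(0,0)$.

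Put $F=S/\iota$. The divisor $t=0$ on $S$ is reduced. It consists of the two lines $x=z=1$ and $x=z=-1$, which are exchanged by $\iota$. Thus $t=0$ defines a reduced line $E\simeq\A^1$ on $F$.

We first compute the homology of $F^\circ=F\setminus E$. Let
$$T=\C^*_u\times\{(r,z)\in\C^*\times\C : z^2=g(r^2)\}.$$
This surface has three commuting involutions
$$\kappa(u,r,z)=(u^{-1},-r,z),\quad \tau(u,r,z)=(-u,r,z),\quad \rho(u,r,z)=(u,r,-z).$$
The formulas
$$t=r^2,\qquad x=\frac{u+u^{-1}}2,\qquad y=\frac{u-u^{-1}}{2r}$$
identify $T/\kappa$ with $S\cap\{t\neq0\}$, and $\tau\rho$ induces $\iota$. So $F^\circ=T/\langle\kappa,\tau\rho\rangle$. The map $\tau$ is homotopic to the identity, and $T/\rho=\C^*_u\times\C^*_r$. Therefore (\ref{transfer}) gives
$$H_*(F^\circ,\Lambda)\simeq H_*(T,\Lambda)^{\langle\kappa,\rho\rangle}\simeq H_*(\C^*_u\times\C^*_r,\Lambda)^{\kappa}.$$
The involution $\kappa$ acts by $-1$ on $H_1(\C^*_u)$ and by $+1$ on $H_1(\C^*_r)$. It follows that $H_i(F^\circ,\Lambda)\simeq\Lambda$ for $i=0,1$, and that the other groups vanish.

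By the Thom isomorphism, $H_i(F,F^\circ;\Lambda)$ is $\Lambda$ for $i=2$ and zero otherwise. The boundary map sends a generator to the class of a small loop around $E$. Since $t$ vanishes to order one along $E$, the homomorphism
$$t_*:\Lambda\simeq H_1(F^\circ,\Lambda)\longrightarrow H_1(\C^*,\Lambda)=\Lambda$$
sends this class to $\pm1$. So the loop generates $H_1(F^\circ,\Lambda)$, and the boundary map is an isomorphism. The exact sequence of the pair $(F,F^\circ)$ now shows that $F$ is $\Lambda$-acyclic.
\end{proof}

\begin{prop}\label{surfII}
Let $g$ be admissible and let $a\in\C$. If $a=0$, assume that $g=1$. Then
$$S=\{z^2=g(x^2-ay^2)\}\subset\A^3_{x,y,z}$$
is a smooth surface, the involution $\iota(x,y,z)=(-x,-y,-z)$ acts freely on $S$, and $S/\iota$ is $\Lambda$-acyclic.
\end{prop}

\begin{proof}
If $g=1$, then $S$ consists of two disjoint planes exchanged by $\iota$, and $S/\iota\simeq\A^2$.

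Otherwise $a\neq0$. After a linear change of the coordinates $x,y$, the equation becomes $z^2=g(uv)$. The curve $g(uv)=0$ is a reduced disjoint union of hyperbolas, so $S$ is smooth. The origin is not on $S$, so $\iota$ is free. Write $\iota=\tau\rho$, where $\tau(u,v,z)=(-u,-v,z)$ and $\rho(u,v,z)=(u,v,-z)$. The map $\tau$ is homotopic to the identity, since it is part of the $\C^*$-action $(u,v,z)\mapsto(\lambda u,\lambda^{-1}v,z)$. By (\ref{transfer}),
$$H_*(S/\iota,\Lambda)\simeq H_*(S/\rho,\Lambda)=H_*(\A^2,\Lambda).\qedhere$$
\end{proof}

\section{Acyclic Threefolds}

We now let $g$ depend on a parameter $s$. We need every member of the family to be admissible, so roots must not collide. We achieve this by rescaling $t$, so that all the roots move off to infinity at the bad values of $s$. This is a simple case of an affine modification \cite{KZ}.

\begin{lem}\label{normal}
Let $W$ be as in Theorem~\ref{intro-conic}. There is a polynomial $g\in\C[s,t]$ such that $g(\sigma,t)$ is admissible for every $\sigma\in\C$, and such that the following holds.
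\begin{enumerate}
\item[(I)] In case (I), $W$ is birational to $\{x^2-ty^2=g(s,t)\}$.
\item[(II)] In case (II), $W$ is birational to $\{x^2-a(s)y^2=t\,g(s,t)\}$, and $g(\sigma,t)=1$ whenever $a(\sigma)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The birational class of a threefold $x^2-dy^2=f$ does not change if $d$ or $f$ is multiplied by a nonzero square in $\C(s,t)$. It also does not change if $f$ is multiplied by $-d$, because $(dy)^2-dx^2=-d(x^2-dy^2)$. Put $K=\C(s)$.

In case (I), we divide $f$ by a power of $-t$ and assume that $f(s,0)\neq0$. Choose $c\in\C$ with $f(c,0)\neq0$. The substitution $s\mapsto c+ts$ is a birational automorphism of the plane which fixes $t$. After this substitution $f(s,0)$ is a nonzero constant. So we may assume that the right-hand side is a polynomial $\varphi\in K[t]$ with $\varphi(0)=1$.

In case (II), we replace $t$ by $1/t$ and multiply by an even power of $t$. Since $f$ has odd degree in $t$, the right-hand side becomes $t\psi(t)$, where $\psi\in K[t]$ and $b=\psi(0)\neq0$. Next we replace $t$ by $bt$ and divide by $b^2$. The right-hand side becomes $t\varphi(t)$, where $\varphi(t)=\psi(bt)/b$. Again $\varphi(0)=1$.

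In both cases we remove square factors, and assume that $\varphi=1+\sum_{j\geq1}c_j(s)t^j$ is squarefree in $K[t]$. Then there is a finite set $\Sigma\subset\C$ such that, for $\sigma\notin\Sigma$, all $c_j$ are regular at $\sigma$ and $1+\sum c_j(\sigma)t^j$ is admissible. In case (II) we enlarge $\Sigma$ so that it contains the roots of $a$. Put
$$h=\prod_{\sigma\in\Sigma}(s-\sigma)^m,\qquad g(s,t)=\varphi(h^2t)=1+\sum_{j\geq1}c_jh^{2j}t^j.$$
For large $m$, each $c_jh^{2j}$ is a polynomial vanishing on $\Sigma$. Thus $g(\sigma,t)=1$ for $\sigma\in\Sigma$. For $\sigma\notin\Sigma$ we have $h(\sigma)\neq0$, so $g(\sigma,t)$ is admissible. Finally, the substitution $t\mapsto h^2t$ changes $t$ by a square, so it gives the required equations.
\end{proof}

\begin{lem}\label{family}
Let $\pi:X\to\A^1$ be a smooth morphism, all of whose closed fibers are $\Lambda$-acyclic surfaces. Then $X$ is $\Lambda$-acyclic.
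\end{lem}

\begin{proof}
The stalk of $R^q\pi_!\Lambda$ at $\sigma$ is $H^q_c(X_\sigma,\Lambda)\simeq H_{4-q}(X_\sigma,\Lambda)$. Hence $R^q\pi_!\Lambda=0$ for $q\neq4$, and the trace map $R^4\pi_!\Lambda\to\Lambda$ is an isomorphism. By the Leray spectral sequence and Poincar\'e duality,
$$H_i(X,\Lambda)\simeq H_c^{6-i}(X,\Lambda)\simeq H_c^{2-i}(\A^1,\Lambda)\simeq H_i(\A^1,\Lambda).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-conic}]
Take $g$ as in Lemma~\ref{normal}. In case (I) define
$$Y=\{x^2-ty^2=1,\ z^2=g(s,t)\}\setminus\{t=0,\ xz=-1\}\subset\A^5_{s,t,x,y,z},$$
and in case (II) define
$$Y=\{z^2=g(s,\,x^2-a(s)y^2)\}\subset\A^4_{s,x,y,z}.$$
The scheme-theoretic fibers of $s:Y\to\A^1$ are the smooth surfaces of Propositions~\ref{surfI} and~\ref{surfII}. Their codimension equals the number of equations, so $s$ is smooth by the Jacobian criterion.

The variety $Y$ is affine. This is clear in case (II). In case (I), the two equations define a smooth affine variety on which $t=0$ consists of the four disjoint planes $x=\pm1$, $z=\pm1$. We have removed two of these planes, and the complement of an effective Cartier divisor in an affine variety is affine.

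Let $\iota$ change the signs of $x,y,z$, and put $X=Y/\iota$. Since $\iota$ is free, $X$ is affine and smooth over $\A^1$. Its fibers are $\Lambda$-acyclic by Propositions~\ref{surfI} and~\ref{surfII}. By Lemma~\ref{family}, $X$ is $\Lambda$-acyclic. In particular it is connected, hence irreducible.

It remains to find the function field of $X$. In case (II) write $t=x^2-a(s)y^2$. In both cases the functions $s$, $t$, $\xi=xz$ and $\eta=yz$ are invariant under $\iota$. They satisfy
$$\xi^2-t\eta^2=g(s,t)\quad\text{in case (I)},\qquad \xi^2-a(s)\eta^2=t\,g(s,t)\quad\text{in case (II)}.$$
Let $W'$ be the open subset $tg\neq0$ of this hypersurface. Since $x=\xi/z$ and $y=\eta/z$, the open subset $tz\neq0$ of $Y$ is the \'etale double cover $z^2=g$ of $W'$, with covering involution $\iota$. So $W'$ is isomorphic to an open subset of $X$. By Lemma~\ref{normal}, it is birational to $W$.
\end{proof}

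\begin{remark}\label{cover}
If $g\neq1$, then $g$ is not a square in $\C(s,t)$. This field is algebraically closed in $\C(X)$, so the \'etale double cover $Y\to X$ is connected and $H_1(X,\F_2)\neq0$. If $g=1$, then $X$ is rational. Thus none of our irrational examples is contractible.
\end{remark}

\section{Irrationality}

We begin with the classical conic bundle structure on a cubic threefold.

\begin{prop}\label{cubic}
Every smooth cubic threefold $V\subset\Pro^4$ is birational to a threefold of type (I).
\end{prop}

\begin{proof}
Choose a line $\ell\subset V$ and coordinates $u_0,u_1,u_2,v_0,v_1$ in which $\ell$ is given by $u_0=u_1=u_2=0$. The equation of $V$ is
$$B(u;v)+Q_0(u)v_0+Q_1(u)v_1+C(u)=0,\qquad B=L_0v_0^2+2L_1v_0v_1+L_2v_1^2,$$
where the $L_i$, the $Q_i$ and $C$ are forms in $u$ of degrees $1$, $2$ and $3$.

We claim that the quadratic form $\delta=L_1^2-L_0L_2$ has rank at least two. If not, $\delta$ is a square, so $B$ is either zero or a product of two linear forms in $v$ over $\C(u)$. Since $B$ is linear in $u$, Gauss's lemma shows that one factor can be taken to have constant coefficients. In either case there is a nonzero $v\in\C^2$ such that $B(u;v)=0$ for all $u$. The corresponding point of $\ell$ is singular on $V$, a contradiction.

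After a linear change of the $u_i$ we therefore have $\delta=u_0u_1+\epsilon u_2^2$, with $\epsilon\in\{0,1\}$. On the chart $u_0=1$ of $\Pro^2$ we use the coordinates $s=u_2$ and $t=\delta$. The generic fiber of the projection from $\ell$ is a conic over $\C(s,t)$, and it is smooth because the blowup of $V$ along $\ell$ is smooth. The quadratic part $B$ of its affine equation has discriminant $t$. By diagonalizing $B$ and completing the squares, we bring the equation to the form $x^2-ty^2=f$ with $f\in\C(s,t)^*$. Multiplying by a square makes $f$ a polynomial.
\end{proof}

For a function field $L$ over $\C$, let $\Br_{nr}(L)\subset\Br(L)$ be the group of classes whose residue vanishes at every discrete rank one valuation of $L$ trivial on $\C$. This group is a stable birational invariant, and it is zero for stably rational fields \cite{CTO}. The residue of a quaternion symbol $(b,c)$ at a valuation $w$ is the class of $b^{w(c)}/c^{w(b)}$ in the residue field modulo squares. The next proof is the argument of Artin and Mumford \cite{AM}, in the form given to it by Colliot-Th\'el\`ene and Ojanguren \cite{CTO}.

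\begin{prop}\label{brauer}
For $0\leq i\leq r$ put $f_i=(s-i)^2(1+t^2)+t$. Let $L$ be the function field of the threefold $x^2-ty^2=f_0f_1\cdots f_r$. Then $\Br_{nr}(L)$ contains $(\Z/2\Z)^r$.
\end{prop}

\begin{proof}
Let $P=\Pro^1_s\times\Pro^1_t$ and $k=\C(P)$, and put $\alpha_i=(t,f_i)\in\Br(k)$. The polynomial $f_i$ defines an irreducible curve $C_i\subset P$ of bidegree $(2,2)$, and
$$\operatorname{div}(f_i)=C_i-2\{s=\infty\}-2\{t=\infty\}.$$
The function field of $C_i$ is $\C(t)(\sqrt{t(1+t^2)})$. Neither $t$ nor $1+t^2$ is a square in $\C(t)$, so $t$ is not a square in this field. Thus $\alpha_i$ has nonzero residue along $C_i$.

The restriction of $f_i$ to $t=0$ and the restriction of $f_i/t^2$ to $t=\infty$ are both equal to $(s-i)^2$. So $\alpha_i$ has no other nonzero residues on $P$. By purity, $\alpha_i$ comes from $\Br(P\setminus C_i)$. The same formulas show that $C_i$ meets the lines $t=0$ and $t=\infty$ only at $s=i$.

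The residues along the curves $C_i$ show that $\alpha_0,\dots,\alpha_r$ are linearly independent over $\F_2$. By Witt's theorem on function fields of conics, the kernel of $\Br(k)\to\Br(L)$ is generated by $\alpha_0+\dots+\alpha_r$. So the $\alpha_i$ generate a subgroup $(\Z/2\Z)^r$ of $\Br(L)$. We must show that each $\alpha_i$ is unramified over $L$.

Let $w$ be a discrete valuation of $L$ with valuation ring $R$, and let $q$ be its center on the scheme $P$, so that $\OO_{P,q}\subset R$. There are three cases.

If $q\notin C_i$, then $\alpha_i$ comes from $\Br(\OO_{P,q})$, so its residue at $w$ is zero.

If $q\notin C_j$ for all $j\neq i$, the same argument applies, because $\alpha_i=\sum_{j\neq i}\alpha_j$ in $\Br(L)$.

Otherwise $q\in C_i\cap C_j$ for some $j\neq i$. Then $q$ is a closed point and $t(q)\neq0,\infty$. So $t$ is a unit of $R$ whose image in the residue field is a nonzero complex number, hence a square. Again the residue of $(t,f_i)$ is zero.
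\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-main}]
Part (a) follows from Proposition~\ref{cubic} and Theorem~\ref{intro-conic}. Smooth cubic threefolds are irrational by the theorem of Clemens and Griffiths \cite{CG}.

Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS} constructed complex threefolds which are stably rational but not rational. They are given by equations $x^2-a(s)y^2=f(s,t)$, where $f$ has degree three in $t$ and $a$ is its discriminant. These are of type (II), so Theorem~\ref{intro-conic} gives (b).

Part (c) follows from Proposition~\ref{brauer} and Theorem~\ref{intro-conic}.
\end{proof}

\section{The Prime Two}

An acyclic open subset of a threefold imposes a condition on its intermediate Jacobian $J$. We find this condition by comparing the cohomology of the threefold with that of the boundary, a standard method in the study of homology cells \cite{vdV,F}.

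\begin{prop}\label{jac}
Let $X$ be a smooth affine $\F_p$-acyclic threefold. Let $\Xb$ be a smooth projective compactification whose boundary $D$ is a simple normal crossing divisor. Assume that $\Xb$ is simply connected. Then $J(\Xb)$ is isogenous to a product of Jacobians of curves, by an isogeny of degree prime to $p$.
\end{prop}

\begin{proof}
We use coefficients in $\Z_{(p)}$ unless others are shown. The integral homology of $X$ is finitely generated, so $X$ is $\Z_{(p)}$-acyclic. By Poincar\'e duality $H^n_c(X)=0$ for $n\leq5$. Hence restriction gives isomorphisms
\begin{equation}\label{restr}
H^n(\Xb)\simeq H^n(D),\qquad n\leq4.
\end{equation}

Let $D^{[0]}$, $D^{[1]}$ and $D^{[2]}$ be the disjoint unions of the components, the double curves and the triple points of $D$, respectively. Consider the Mayer--Vietoris spectral sequence
$$E_1^{i,j}=H^j(D^{[i]})\Longrightarrow H^{i+j}(D).$$
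After tensoring with $\Q$ it degenerates at $E_2$, and $E_\infty^{i,j}\otimes\Q$ is the graded piece of weight $j$ of $H^{i+j}(D,\Q)$ \cite{D}. By (\ref{restr}), $H^n(D,\Q)$ is pure of weight $n$ for $n\leq4$. So in these degrees the kernel $N^n$ of $H^n(D)\to H^n(D^{[0]})$ is a torsion module.

All differentials leaving $E^{0,3}$ vanish for dimension reasons. Thus $H^3(\Xb)\to H^3(D^{[0]})$ is surjective with torsion kernel. This map comes from a morphism of integral Hodge structures. It therefore induces an isogeny
$$J(\Xb)\longrightarrow\Alb(D^{[0]})$$
of degree prime to $p$, where the target is the product of the Albanese varieties of the components of $D$.

Next consider $d_1:H^1(D^{[0]})\to H^1(D^{[1]})$. Its kernel $E_2^{0,1}$ is torsion free. It has rank zero because $H^1(D,\Q)=H^1(\Xb,\Q)=0$. The cokernel of $d_1$ is $E_2^{1,1}=E_\infty^{1,1}$, which is a quotient of $N^2$. Since $\Xb$ is simply connected, $H^2(D)\simeq H^2(\Xb)$ is torsion free, so $N^2=0$. Hence $d_1$ is an isomorphism, and $\Pic^0(D^{[0]})\to\Pic^0(D^{[1]})$ is an isogeny of degree prime to $p$. Its dual is an isogeny of the same degree from the product of the Jacobians of the double curves to $\Alb(D^{[0]})$. The proposition follows, because isogeny of degree prime to $p$ is an equivalence relation.
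\end{proof}

We need two results on one-cycles on abelian varieties.

\begin{thm}[Beckmann--de Gaay Fortman \cite{BF}]\label{thmBF}
Let $A$ be a product of Jacobians of smooth projective complex curves. Then every Hodge class in $H_2(A,\Z)$ is the class of an algebraic one-cycle.
\end{thm}

\begin{thm}[Engel--de Gaay Fortman--Schreieder \cite{EFS}]\label{thmEFS}
Let $V$ be a very general cubic threefold, and let $\theta$ be the principal polarization of $J(V)$. Then the class of every curve on $J(V)$ is an even multiple of the minimal class $\theta^4/4!$.
\end{thm}

The way we apply Theorem~\ref{thmBF} to a factor of a product of Jacobians follows Voisin \cite{V}.

\begin{proof}[Proof of Theorem~\ref{intro-two}]
A $\Z[\frac12]$-acyclic variety is $\F_p$-acyclic for every odd $p$. So for odd $p$ the required model exists by Theorem~\ref{intro-main}(a).

Suppose that $V$ is birational to a smooth affine $\F_2$-acyclic threefold $X$. Choose $\Xb$ as in Proposition~\ref{jac}; it is simply connected because $V$ is. There is a sequence of blowups $\widetilde X\to\Xb$ of points and smooth curves such that $\widetilde X\to V$ is a birational morphism. Then $J(V)$ is a direct factor of $J(\widetilde X)$, and $J(\widetilde X)$ is the product of $J(\Xb)$ with Jacobians of curves. By Proposition~\ref{jac}, there are a product of Jacobians $A$ and homomorphisms
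$$J(V)\xrightarrow{\ \alpha\ }A\xrightarrow{\ \beta\ }J(V)$$
whose composition is multiplication by an odd integer $m$.

Let $\gamma\in H_2(J(V),\Z)$ be the minimal class. By Theorem~\ref{thmBF}, the Hodge class $\alpha_*\gamma$ is algebraic. Hence so is $\beta_*\alpha_*\gamma=m^2\gamma$. Since $m^2$ is odd, this contradicts Theorem~\ref{thmEFS}.
\end{proof}

We do not know whether a smooth contractible affine threefold can be irrational. By Remark~\ref{cover}, our construction gives no such example, and by Theorem~\ref{intro-two}, none can be birational to a very general cubic threefold.

\begin{thebibliography}{BCSS}

\bibitem[AM]{AM} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[A{\O}]{AO} A. Asok and P. A. {\O}stv{\ae}r, \emph{$\A^1$-homotopy theory and contractible varieties: a survey}, in: Lecture Notes in Math. \textbf{2292}, Springer, 2021.

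\bibitem[BCSS]{BCSS} A. Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non rationnelles}, Ann. of Math. (2) \textbf{121} (1985), 283--318.

\bibitem[BF]{BF} T. Beckmann and O. de Gaay Fortman, \emph{Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties}, Compos. Math. \textbf{159} (2023), 1188--1213.

\bibitem[CG]{CG} C. H. Clemens and P. A. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[EFS]{EFS} P. Engel, O. de Gaay Fortman and S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

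\bibitem[F]{F} T. Fujita, \emph{On the topology of non-complete algebraic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 503--566.

\bibitem[GP]{GP} R. V. Gurjar and C. R. Pradeep, \emph{$\Q$-homology planes are rational III}, Osaka J. Math. \textbf{36} (1999), 259--335.

\bibitem[GPS]{GPS} R. V. Gurjar, C. R. Pradeep and A. R. Shastri, \emph{On rationality of logarithmic $\Q$-homology planes II}, Osaka J. Math. \textbf{34} (1997), 725--743.

\bibitem[GS]{GS} R. V. Gurjar and A. R. Shastri, \emph{On the rationality of complex homology $2$-cells I, II}, J. Math. Soc. Japan \textbf{41} (1989), 37--56, 175--212.

\bibitem[KR]{KR} M. Koras and P. Russell, \emph{Contractible threefolds and $\C^*$-actions on $\C^3$}, J. Algebraic Geom. \textbf{6} (1997), 671--695.

\bibitem[KZ]{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

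\bibitem[MS]{MS} M. Miyanishi and T. Sugie, \emph{Homology planes with quotient singularities}, J. Math. Kyoto Univ. \textbf{31} (1991), 755--788.

\bibitem[PS]{PS} C. R. Pradeep and A. R. Shastri, \emph{On rationality of logarithmic $\Q$-homology planes I}, Osaka J. Math. \textbf{34} (1997), 429--456.

\bibitem[vdV]{vdV} A. van de Ven, \emph{Analytic compactifications of complex homology cells}, Math. Ann. \textbf{147} (1962), 189--204.

\bibitem[V]{V} C. Voisin, \emph{Cycle classes on abelian varieties and the geometry of the Abel--Jacobi map}, Pure Appl. Math. Q. \textbf{20} (2024).

\bibitem[Z]{Z} M. Zaidenberg, \emph{Exotic algebraic structures on affine spaces}, St. Petersburg Math. J. \textbf{11} (2000), 703--760.

\end{thebibliography}

\end{document}
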